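# Counting eigenvalues: a short proof of Nistor's formula for the Hochschild homology of a $p$-adic group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nistor expressed the Hochschild homology of the Hecke algebra of any $p$-adic linear algebraic group $G$ in terms of the unipotent varieties of centralizers. We give a short, elementary proof in the same generality. We embed $G$ in $GL_n$ and cut it according to the number of distinct eigenvalues. A pigeonhole argument then shows that on each piece the Jordan decomposition is a homeomorphism onto a disjoint union of spaces induced from centralizers.

## 1. Introduction

### The theorem

Let $F$ be a finite extension of $\mathbb Q_p$, and let $G$ be the group of $F$-points of a linear algebraic group over $F$, with its $p$-adic topology. We do not assume that the group is connected, reductive or unimodular.

An *$\ell$-space* is a locally compact, totally disconnected Hausdorff space $X$. We write $C_c^\infty(X)$ for its locally constant, compactly supported complex functions. All Haar measures are left invariant. The Hecke algebra $C_c^\infty(G)$ has the product $(f*f')(g)=\int_G f(h)f'(h^{-1}g)\,dh$. Its Hochschild homology $\mathrm{HH}_q$ is the homology of the complex $C_c^\infty(G)^{\otimes(q+1)}$ with differential

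$$
b(f_0\otimes\cdots\otimes f_q)=\sum_{j=0}^{q-1}(-1)^j f_0\otimes\cdots\otimes (f_j*f_{j+1})\otimes\cdots\otimes f_q+(-1)^q (f_q*f_0)\otimes f_1\otimes\cdots\otimes f_{q-1}.
$$

Let $H\subset G$ be a closed subgroup. Its modular function is defined by $\Delta_H(\gamma)\int_H f(h\gamma)\,dh=\int_H f(h)\,dh$. For a smooth $H$-module $M$, the group $\mathrm H_q(H,M)$ is the homology of the coinvariants $(P_\bullet\otimes M)_H$, where $P_\bullet$ is any projective resolution of $\mathbb C$ in smooth $H$-modules. If $H$ acts continuously on an $\ell$-space $X$, let $C_c^\infty(X)_\delta$ be $C_c^\infty(X)$ with the action $(\gamma f)(x)=\Delta_H(\gamma)f(\gamma^{-1}x)$. We abbreviate

$$h_q(H,X)=\mathrm H_q\big(H,C_c^\infty(X)_\delta\big).$$

In this notation, subsets of $G$ carry the conjugation action.

Write $C(\cdot)$ and $N(\cdot)$ for centralizers and normalizers in $G$. A subgroup $S$ is *standard* if it is the centre of $C(s)$ for some semisimple $s\in G$. In that case $C(S)=C(s)$. Put

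$$S^{\rm reg}=\{t\in S \text{ semisimple}: C(t)=C(S)\},\qquad W(S)=N(S)/C(S),$$

and let $\mathcal U_S$ be the set of unipotent elements of $C(S)$. Let $\Sigma$ be a set of representatives of the conjugacy classes of standard subgroups.

**Theorem** (Nistor [N1, Theorem 1]). *For every $q\ge 0$ there is an isomorphism of vector spaces*

$$
\mathrm{HH}_q(C_c^\infty(G))\;\cong\;\bigoplus_{S\in\Sigma} C_c^\infty(S^{\rm reg})^{W(S)}\otimes \mathrm H_q\big(C(S),C_c^\infty(\mathcal U_S)_\delta\big).
$$

As in [N1], the isomorphism depends on choices, including the splitting of finite filtrations. Numbered references to [N1] are to its arXiv version.

### Earlier work

For discrete groups, Burghelea [Bu] decomposed Hochschild homology into the homology groups of centralizers. Blanc and Brylinski [BB] proved $\mathrm{HH}_q(C_c^\infty(G))\cong h_q(G,G)$ for unimodular $G$, and introduced higher orbital integrals at regular semisimple elements. Nistor removed the unimodularity assumption and obtained the Theorem [N1]; see also the survey [N2].

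For connected reductive groups, Solleveld [So] gave a different description of $\mathrm{HH}_*$, through the Bernstein decomposition and families of representations. I know of no proof of the formula above other than Nistor's.

### What is new

The contribution of this paper is the proof. We keep Nistor's plan: pass to group homology, cut $G$ into invariant pieces, show that the resulting exact sequences split, and apply Shapiro's lemma.

The difficult part of that plan is the geometry. In [N1, Proposition 1], $G$ is stratified by the coefficients of $\det(t+1-\operatorname{Ad}g)$. The argument then calls on four assertions:

- the sets $\operatorname{Ad}_G(S^{\rm reg})$ are analytic submanifolds;
- the conjugation maps onto them are proper;
- the semisimple part is continuous on each stratum;
- the pieces indexed by $S$ are open in their stratum.

The last assertion fails for $PGL_2$ (see §5).

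We stratify by the **number of distinct eigenvalues** in a faithful representation. All the geometry of the strata then follows from one use of the inverse function theorem and the pigeonhole principle (Lemma 2). No submanifold or properness statement is needed, and the problem with $PGL_2$ disappears.

The other steps also become simpler.

- The group $W(S)$ is finite because it permutes eigenvalues, so rigidity of tori is not needed.
- We induce from centralizers instead of normalizers, so there is no Hochschild–Serre spectral sequence.
- A partition of an open subset of $F^n$ into balls replaces the ideals in the ring of class functions.
- A single complex gives both Shapiro's lemma and the Blanc–Brylinski isomorphism, including the modular factors (Lemma 3).

No result of [N1] or [BB] is used.

### Standard facts

Fix a closed algebraic embedding $G\subset GL_n(F)$. Let $\mathfrak g\subset M_n(F)$ be the Lie algebra of $G$, and extend the absolute value of $F$ to an algebraic closure $\bar F$. Besides linear algebra, basic homological algebra and the continuity of the roots of a monic polynomial, we use the following facts.

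**(F1)** The factors of the Jordan decomposition $g=g_sg_u$ of a matrix $g\in G$ lie in $G$ [Bo, §4.4].

**(F2)** The group $G$ is a $p$-adic Lie group, and the matrix exponential on a neighbourhood of $0$ in $\mathfrak g$ is an analytic chart at $1$. The inverse function theorem holds. For a closed subgroup $H$, the map $G\to H\backslash G$ has continuous local sections [Se, Part II].

**(F3)** For $\ell$-spaces, $C_c^\infty(X\times Y)=C_c^\infty(X)\otimes C_c^\infty(Y)$. If $U\subset X$ is open, the sequence
$$0\to C_c^\infty(U)\to C_c^\infty(X)\to C_c^\infty(X\setminus U)\to0$$
is exact [BZ, §1].

**(F4)** Let a closed subgroup $H$ act on $C_c^\infty(H)$ by left translation. The Haar integral identifies the coinvariants with $\mathbb C$ [BZ, §1], and $C_c^\infty(H)$ is a projective smooth module [Bl]. (It is the union of the projective modules $C_c^\infty(H/K_j)$, for compact open subgroups $K_j$ decreasing to $1$, and each is a direct summand of the next.)

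## 2. Conjugacy classes

Each semisimple $s\in G$ lies in $S^{\rm reg}$ for exactly one standard subgroup $S$, namely the centre of $C(s)$. In particular,

$$S^{\rm reg}=\{s\in G\text{ semisimple}: C(s)=C(S)\}.\tag{1}$$

**Lemma 1.** *For $S\in\Sigma$, the set $S^{\rm reg}$ is an $\ell$-space, and it has an open and closed subset $D_S$ such that:*

*(a) restriction is an isomorphism $C_c^\infty(S^{\rm reg})^{W(S)}\cong C_c^\infty(D_S)$;*

*(b) every semisimple conjugacy class of $G$ meets $\bigsqcup_{S\in\Sigma}D_S$ exactly once.*

*Proof.* Let $T$ be the set of semisimple elements of $S$. They commute, so some basis of $\bar F^n$ diagonalizes all of them. Then $T$ is the set of diagonal elements of the closed group $S$, so $T$ is closed.

If $t\in T$ is near $s\in S^{\rm reg}$, then positions with different diagonal entries in $s$ also have different entries in $t$. Hence $s$ is a polynomial in $t$, and
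$$C(S)\subset C(t)\subset C(s)=C(S).$$
So $S^{\rm reg}$ is open in $T$, and is therefore an $\ell$-space.

The group $W(S)$ acts freely on $S^{\rm reg}$ by (1). It can only permute the diagonal entries of a given $s\in S^{\rm reg}$, so $|W(S)|\le n!$.

Let $U_1,U_2,\dots$ be a base of compact open subsets of $S^{\rm reg}$. The real function $\varphi=\sum_j3^{-j}1_{U_j}$ is continuous and injective. Put

$$D_S=\{s\in S^{\rm reg}:\varphi(s)<\varphi(w\cdot s)\text{ for all }w\in W(S),\ w\neq1\}.$$

This set is open, and its finitely many translates under $W(S)$ partition $S^{\rm reg}$. So it is also closed, and (a) holds.

If $xsx^{-1}=s'$, then $x$ conjugates the centre of $C(s)$ to the centre of $C(s')$. Hence a semisimple class meets $S^{\rm reg}$ for exactly one $S\in\Sigma$, and meets it in a single $W(S)$-orbit. This gives (b). ∎

Let $\nu(g)$ be the number of distinct eigenvalues of $g$ in $\bar F$. For $1\le k\le n$ put

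$$G_k=\{g\in G:\nu(g)=k\},\qquad D_{S,k}=D_S\cap G_k .$$

For an $H$-space $Y$, let $G\times_HY$ be the quotient of $G\times Y$ by the relation $(xh,y)\sim(x,hy)$.

**Lemma 2.** *The map*

$$
\pi:\bigsqcup_{S\in\Sigma}G\times_{C(S)}(D_{S,k}\times\mathcal U_S)\longrightarrow G_k,\qquad [x,s,u]\longmapsto xsux^{-1},
$$

*is a $G$-equivariant homeomorphism. Here the source has the disjoint union topology.*

*Proof.* The map is continuous and equivariant. By uniqueness of the Jordan decomposition, $\pi[x,s,u]=g$ means that $xsx^{-1}=g_s$ and $xux^{-1}=g_u$. For $g\in G_k$, (F1) and Lemma 1(b) show that the first equation has a solution, and that it determines $S$, $s$ and the coset $xC(S)$. The second equation then determines $u\in\mathcal U_S$. So $\pi$ is bijective.

By equivariance, it suffices to prove that $\pi^{-1}$ is continuous at a point $g=su$ with $s\in D_{S,k}$ and $u\in\mathcal U_S$. Let $g_i\to g$ in $G_k$.

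*Step 1: conjugate $g_i$ into $C(s)$.* This is the familiar first step of Harish-Chandra's descent [HC]. Since $\operatorname{Ad}s$ is semisimple, $\mathfrak g=\mathfrak m\oplus\mathfrak c$, where $\mathfrak m$ is the image and $\mathfrak c$ the kernel of $\operatorname{Ad}s-1$. The operator $\operatorname{Ad}g$ preserves $\mathfrak m$ and has the same eigenvalues there as $\operatorname{Ad}s$. None of them is $1$. Therefore the map

$$(X,Y)\longmapsto g^{-1}e^{X}ge^{Y}e^{-X}\in G,\qquad X\in\mathfrak m,\ Y\in\mathfrak c\ \text{ near }0,$$

has the invertible derivative $(X,Y)\mapsto(\operatorname{Ad}g^{-1}-1)X+Y$ at $0$. By the inverse function theorem, for large $i$,

$$g_i=x_ic_ix_i^{-1},\qquad x_i=e^{X_i}\to1,\qquad c_i=ge^{Y_i}\to g,\qquad c_i\in C(s).$$

*Step 2: count eigenvalues.* Let $V_1,\dots,V_k\subset\bar F^n$ be the eigenspaces of $s$, with eigenvalues $\lambda_1,\dots,\lambda_k$. Each $c_i$ preserves each $V_j$. The only eigenvalue of $g|_{V_j}$ is $\lambda_j$, so all eigenvalues of $c_i|_{V_j}$ tend to $\lambda_j$. For large $i$, the spectra of $c_i$ on $V_1,\dots,V_k$ are therefore $k$ disjoint nonempty sets.

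But $c_i$ is conjugate to $g_i$, so it has only $k$ distinct eigenvalues. Hence **$c_i$ has a single eigenvalue $\lambda_{ij}$ on each $V_j$.**

Let $c_i=s_iu_i$ be the Jordan decomposition. Then $s_i$ acts on $V_j$ as the scalar $\lambda_{ij}$. It follows that $s_i\to s$, and so $u_i=s_i^{-1}c_i\to u$. It also follows that $s_i$ has the same eigenspaces as $s$, and hence the same centralizer. Thus $u_i\in\mathcal U_S$, and $s_i\in S^{\rm reg}$ by (1).

Since $D_S$ is open in $S^{\rm reg}$, we have $s_i\in D_{S,k}$ for large $i$. Therefore

$$\pi^{-1}(g_i)=[x_i,s_i,u_i]\longrightarrow[1,s,u]=\pi^{-1}(g).\qquad ∎$$

## 3. Two changes of variables

Part (a) of the next lemma is Shapiro's lemma. Part (b) is the isomorphism of [BB], in the form given in [N1].

**Lemma 3.** *Let $H\subset G$ be a closed subgroup acting continuously on an $\ell$-space $Y$. Then:*

*(a) $h_q(G,G\times_HY)\cong h_q(H,Y)$;*

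*(b) $h_q(G,G)\cong\mathrm{HH}_q(C_c^\infty(G))$.*

*Proof.* Let $B_q=C_c^\infty(G^{q+1})$, with variables $x_0,\dots,x_q$ and with $H$ acting by diagonal left translation. Give it the differential

$$\partial=\sum_{j=0}^q(-1)^j\int_G dx_j .$$

Augmented by integration, $B_\bullet$ is a resolution of $\mathbb C$. Indeed, if $e\in C_c^\infty(G)$ has integral $1$, then $f\mapsto e\otimes f$ is a linear contraction.

Patching local sections over a partition of $H\backslash G$ into compact open sets gives $G\cong H\times(H\backslash G)$ as a left $H$-space. So $Z=G^{q+1}\times Y$, with the diagonal action, is isomorphic to $H\times(H\backslash Z)$, where $H$ acts on the first factor only. This has two consequences.

First, taking $Y$ to be a point, $B_q$ is a projective $H$-module by (F3) and (F4).

Second, the average $f\mapsto\int_Hf(\gamma^{-1}z)\,d\gamma$ gives an isomorphism

$$(B_q\otimes C_c^\infty(Y)_\delta)_H=(C_c^\infty(Z)_\delta)_H\;\cong\;C_c^\infty(H\backslash Z).$$

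By (F3) it suffices to check this with $Z$ replaced by $H$. There the map $f\mapsto\Delta_H^{-1}f$ turns the twisted action into left translation and the average into the Haar integral, so (F4) applies.

Averaging commutes with $\partial$, by Fubini's theorem and left invariance. Thus $h_*(H,Y)$ is the homology of the complex

$$\Big(C_c^\infty\big(H\backslash(G^{\bullet+1}\times Y)\big),\ \partial\Big).\tag{2}$$

(a) The map $(x_0,\dots,x_q,y)\mapsto(x_0,\dots,x_q,[1,y])$ induces a homeomorphism

$$H\backslash(G^{q+1}\times Y)\cong G\backslash\big(G^{q+1}\times(G\times_HY)\big).$$

Its inverse is induced by $(x_0,\dots,x_q,[a,y])\mapsto(a^{-1}x_0,\dots,a^{-1}x_q,y)$. It identifies the complexes (2) for $(H,Y)$ and for $(G,G\times_HY)$.

(b) Take $H=G$, and $Y=G$ with the conjugation action. The invariant coordinates

$$x_q^{-1}yx_0,\quad x_0^{-1}x_1,\quad\dots,\quad x_{q-1}^{-1}x_q$$

identify $G\backslash(G^{q+1}\times G)$ with $G^{q+1}$, as one sees by normalizing $x_0=1$. So the degree $q$ term of (2) is $C_c^\infty(G)^{\otimes(q+1)}$, and $f_0\otimes\cdots\otimes f_q$ corresponds to the function

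$$f_0(x_q^{-1}yx_0)\,f_1(x_0^{-1}x_1)\cdots f_q(x_{q-1}^{-1}x_q).$$

Left invariance gives $\int_Gf(ax)f'(x^{-1}a')\,dx=(f*f')(aa')$. So for $j<q$, integrating out $x_j$ replaces $f_j\otimes f_{j+1}$ by $f_j*f_{j+1}$. Integrating out $x_q$ puts $f_q*f_0$ in the first position. Hence $\partial=b$. ∎

## 4. Proof of the Theorem

Let $\chi:G\to F^n$ send a matrix to the coefficients of its characteristic polynomial. This map is continuous and conjugation invariant. By continuity of roots, the monic polynomials of degree $n$ with at least $k$ distinct roots form an open set $P_k\subset F^n$. Put $O_k=\chi^{-1}(P_k)$. These are invariant open sets with

$$G=O_1\supset O_2\supset\dots\supset O_{n+1}=\varnothing,\qquad O_k\setminus O_{k+1}=G_k .$$

We claim that $h_q(G,O_k)\to h_q(G,G)$ is injective. The open set $P_k$ is a disjoint union of balls. So $O_k$ is a disjoint union of invariant sets $E_j$ that are open and closed in $G$, and $h_q(G,O_k)=\bigoplus_jh_q(G,E_j)$. Restriction of functions from $G$ to $E_j$ recovers the $j$-th component of a class from its image in $h_q(G,G)$. This proves the claim.

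Consequently $h_q(G,O_{k+1})\to h_q(G,O_k)$ is injective in every degree. The long exact sequence given by (F3) therefore breaks into short exact sequences

$$0\to h_q(G,O_{k+1})\to h_q(G,O_k)\to h_q(G,G_k)\to0.\tag{3}$$

By Lemma 2 and Lemma 3(a), and because $C(S)$ acts trivially on $D_{S,k}$,

$$h_q(G,G_k)\cong\bigoplus_{S\in\Sigma}h_q\big(C(S),D_{S,k}\times\mathcal U_S\big)=\bigoplus_{S\in\Sigma}C_c^\infty(D_{S,k})\otimes h_q(C(S),\mathcal U_S).\tag{4}$$

Short exact sequences of vector spaces split. So Lemma 3(b), (3) and (4) give

$$\mathrm{HH}_q(C_c^\infty(G))\cong\bigoplus_{S\in\Sigma}\Big(\bigoplus_{k=1}^nC_c^\infty(D_{S,k})\Big)\otimes h_q(C(S),\mathcal U_S).$$

Finally, apply (F3) to the open subsets $D_S\cap O_k$ of $D_S$, and then use Lemma 1(a):

$$\bigoplus_{k=1}^nC_c^\infty(D_{S,k})\cong C_c^\infty(D_S)\cong C_c^\infty(S^{\rm reg})^{W(S)}.$$

This proves the Theorem. ∎

## 5. Two remarks

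Neither remark is needed for the proof.

**The maps (4) are given by higher orbital integrals.** For $s\in D_{S,k}$, let $J(s)$ be the set of $g\in G$ whose semisimple part is conjugate to $s$. By Lemma 2, $J(s)\cong G\times_{C(S)}\mathcal U_S$, and $J(s)$ is closed in $G_k$. It lies in the set $\chi^{-1}(\chi(s))\subset G_k$, which is closed in $G$. So $J(s)$ is closed in $G$, and restriction to it defines a higher orbital integral

$$\mathcal O_s:\mathrm{HH}_q(C_c^\infty(G))\longrightarrow h_q(C(S),\mathcal U_S).$$

By construction, (3) and (4) send a class $a\in h_q(G,O_k)$ to the functions $s\mapsto\mathcal O_s(a)$ on the sets $D_{S,k}$. Induction on $k$ now recovers Nistor's density corollary, for every $G$: a Hochschild class killed by all the $\mathcal O_s$ is zero.

**Why the choice of strata matters.** Let $G=PGL_2(F)$ and $t_a=\operatorname{diag}(a,1)$. Every $t_a$ with $a\ne1$ lies in the open stratum of [N1], which is the regular semisimple set. For $a\neq\pm1$ the centralizer of $t_a$ is the diagonal torus. The centralizer of $t_{-1}$ is the normalizer of that torus, and its centre is $S=\{1,t_{-1}\}$.

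For this $S$, the set $\operatorname{Ad}_G(S^{\rm reg}\,\mathcal U_S)$ is the single conjugacy class of $t_{-1}$. It is not open in its stratum, contrary to [N1, Proposition 1(ii)]. The coefficients of $\det(t+1-\operatorname{Ad}g)$, as used there, detect the dimension of a centralizer but not its components.

Counting eigenvalues detects both. In the adjoint representation $t_a$ has eigenvalues $1,a,a^{-1}$, so $\nu$ drops from $3$ to $2$ at $a=-1$.
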